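\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title[Lattice models for double Whittaker polynomials]
{A Short Proof of Solvability for the Double Whittaker Lattice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker, Bump, Hardt and Spink proved that the double Whittaker polynomials of
Type~A are partition functions of solvable colored lattice models. The hard step
is the Yang-Baxter equation, which they reduce to the case of four colors and
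then check by computer. We give a short proof by hand that treats every number
of colors at once. All six kinds of Boltzmann weight are matrix coefficients of
a single expression $(x+y)AB+(x+ty)BA$, where $A$ adds a particle to a column
and $B$ removes one. The Yang-Baxter equation then follows formally from two
quadratic and two cubic relations between $A$ and $B$. We also evaluate the
partition functions, so that the proof of the theorem is self-contained.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the main theorem of Brubaker, Bump, Hardt and
Spink~\cite{BBHS}. It concerns a colored lattice model that specializes both to
Iwahori Whittaker functions and to motivic Chern classes of Schubert cells, and
it has two parts:
\begin{enumerate}
\item {\bf Solvability:} for any number of colors, the Boltzmann weights satisfy
the Yang-Baxter equation with an explicit R-matrix \cite[Theorem~3.7]{BBHS};
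\item {\bf Evaluation:} the partition functions are the double Whittaker
polynomials, which are defined by Demazure operators \cite[Theorem~4.6]{BBHS}.
\end{enumerate}

Item (2) follows from item (1) by a standard argument. The difficulty in (1) is
that a vertical edge may carry an arbitrary set of colors, so that the number of
identities to be proved is unbounded. We know of two earlier proofs. The one
in~\cite{BBHS} deletes colors that pass straight down the column, and controls
the effect on the weights through crossing numbers defined case by case. This
leaves the systems with at most four colors, which are checked by a Sage
program. The other, due to Aggarwal and described in \cite[Section~3.2]{BBHS},
begins with the fused $U_q(\widehat{\mathfrak{sl}}(1|n))$ weights of Aggarwal,
Borodin and Wheeler~\cite{ABW} and applies a chain of twists, gauge changes and
limits. The case in which the column parameters vanish is older, and is due to
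Brubaker, Buciumas, Bump and Gustafsson~\cite{BBBG}.

Our proof rests on the following observation. A vertex with spin $a$ on its left
and spin $b$ on its right puts $a$ into the column and takes $b$ out. These two
operations, $A_a$ and $B_b$, can be performed in either order. When they are
suitably normalized, the vertex is
\[
L_{ab}(x)=(x+y)\,A_aB_b+(x+ty)\,B_bA_a
\]
for \emph{all} $a$ and $b$, colored or not. Two stacked vertices therefore give
a combination of the four words $ABAB$, $BABA$, $ABBA$ and $BAAB$, and it is
enough to know how the R-matrix acts on these. In Section~\ref{sec:models} we
find this action from the rules for exchanging two operators, and the
Yang-Baxter equation reduces to the expansion of two quadratic polynomials. The
argument needs no computer, no induction on the number of colors, no fusion, and
no previously known Yang-Baxter equation.

Building R-matrices from creation and annihilation operators is an established
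idea. The closest formula that we know is that of Dalipi and Felder~\cite{DF},
and we discuss it together with other antecedents in
Section~\ref{subsec:relation}. In Section~\ref{sec:partition} we deduce (2) from
(1). There the method is that of \cite{BBBG,BBHS}, and we write it out so that
no step depends on an outside result. The polynomials themselves are recalled in
Section~\ref{sec:polys}, which ends with a summary of what is proved.

\section{Double Whittaker Polynomials}\label{sec:polys}

Let $t$, $\bs x=(x_1,\dots,x_n)$ and $\bs y=(y_1,\dots,y_N)$ be indeterminates.
Write $s_i$ for the simple reflections of $S_n$, $\ell$ for the length, and
$w_0$ for the longest element. The reflection $s_i$ acts on
$\mathbb Q(t,\bs x,\bs y)$ by exchanging $x_i$ and $x_{i+1}$. The Demazure
operators of~\cite{BBHS} are
\begin{equation}\label{eq:tau}
\tau_if=\frac{(t-1)x_{i+1}\,f+(x_i-tx_{i+1})\,s_if}{x_{i+1}-x_i}.
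\end{equation}
The operator $\tau_i$ is linear over the subfield fixed by $s_i$, and it sends
the basis $1,x_i$ to the basis $-1,-tx_{i+1}$. Hence it is invertible. For a
reduced word $w=s_{i_1}\cdots s_{i_k}$ put $\tau_w=\tau_{i_1}\cdots\tau_{i_k}$.
This is known to be independent of the word, but our proofs apply to any choice
of words and do not use that fact.

\begin{definition}\label{def:phi}
Let $N\geqslant\lambda_1\geqslant\dots\geqslant\lambda_n\geqslant1$ and
$\sigma,w\in S_n$. With the conventions of \cite[Section~4]{BBHS}, the
\emph{double Whittaker polynomial} attached to these data is
\[
\phi^\lambda_{\sigma,w}(\bs x;\bs y)=t^{\ell(\sigma)}\,\tau_w^{-1}\tau_{\sigma w_0}
\Biggl[\,\prod_{i=1}^n\prod_{j<\lambda_i}\Bigl(1-\frac{x_i}{y_j}\Bigr)\Biggr].
\]
\end{definition}

We will prove the following.
\begin{itemize}
\item Both sets of Boltzmann weights in \cite[Theorem~3.7]{BBHS} satisfy the
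Yang-Baxter equation, for every number of colors and all boundary spins
(Theorem~\ref{thm:ybe}).
\item For all $\lambda$, $\sigma$ and $w$, the partition function
$Z^\lambda_{\sigma,w}$ is $\phi^\lambda_{\sigma,w}$ times an explicit power of
$-t$. This factor is $1$ for the coset representatives $\sigma$ used
in~\cite{BBHS} (Theorem~\ref{thm:partition}).
\end{itemize}

\section{The lattice models}\label{sec:models}

Fix $r\geqslant 1$ and call $1,\dots,r$ \emph{colors}. The spin of a vertical
edge is a set $\Sigma$ of colors. The spin of a horizontal edge lies in the
ordered set
\[
I=\{1<2<\dots<r<\oplus\},
\]
where $\oplus$ means that the edge is uncolored. The letters $c,d$ always denote
colors, while $a,b,e$ denote arbitrary elements of $I$.

We write $\Sigma_{<c}$, $\Sigma_c$, $\Sigma_{>c}$ and $\Sigma_{(c,d)}$ for the
number of elements of $\Sigma$ that are less than $c$, equal to $c$, greater
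than $c$, and strictly between $c$ and $d$. The set $\Sigma+c=\Sigma\cup\{c\}$
is defined only if $c\notin\Sigma$, and $\Sigma-c=\Sigma\setminus\{c\}$ only if
$c\in\Sigma$.

Figure~\ref{fig:weights} lists the \emph{Whittaker weights} of a vertex with row
parameter $x$ and column parameter $y$. Substituting $(-x/y,1)$ for $(x,y)$
gives the \emph{K-theoretic weights}. These are Figures~1 and~4 of~\cite{BBHS}.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|ccc|l|}
\hline
\text{Case}&\text{left}&\text{right}&\text{bottom}&\text{weight}\\ \hline
1&\oplus&\oplus&\Sigma&(-t)^{|\Sigma|}\\
2&c&c&\Sigma&t^{\Sigma_{>c}}(x+t^{\Sigma_c}y)\\
3&\oplus&c&\Sigma-c&(-t)^{\Sigma_{<c}}\,t^{\Sigma_{>c}}\\
4&c&\oplus&\Sigma+c&(1-t)x\,(-t)^{\Sigma_{>c}}\\
5&c&d&\Sigma+c-d&(1-t)x\,(-t)^{\Sigma_{(c,d)}}\,t^{\Sigma_{>d}}\\
6&d&c&\Sigma+d-c&(t-1)y\,(-1)^{\Sigma_{(c,d)}}\,t^{\Sigma_{>d}}\\ \hline
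\end{array}
\]
\caption{Whittaker weights of a vertex whose top spin is $\Sigma$, with $c<d$.
All other configurations have weight zero.}
\label{fig:weights}
\end{figure}

\subsection{Solvability of the weights}

The R-matrix gives the weights at a crossing of two rows with parameters $x_1$
and $x_2$. We regard it as a matrix $R$ indexed by $I^2$. The row index is the
pair of spins on the left of the crossing, the column index is the pair on the
right, and in each pair the upper spin is written first. For $a<b$ put
\[
(p,q)=\begin{cases}(t,1)&\text{if $b$ is a color,}\\
(1,t)&\text{if $b=\oplus$,}\end{cases}
\qquad\text{so that } pq=t.
\]
The matrix $R$ of \cite[Figure~3]{BBHS} is block diagonal. Its blocks are shown
in Figure~\ref{fig:R}, next to those of a matrix $U$ for which
\begin{equation}\label{eq:RU}
R=(x_1-tx_2)-(x_1-x_2)\,U.
\end{equation}

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
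\begin{array}{|c|c|c|}
\hline
\text{block}&R&U\\ \hline
(c,c)&x_1-tx_2&0\\ \hline
(\oplus,\oplus)&x_2-tx_1&1+t\\ \hline
(a,b),\,(b,a)\text{ with }a<b&
\begin{pmatrix}(1-t)x_2&q(x_1-x_2)\\ p(x_1-x_2)&(1-t)x_1\end{pmatrix}&
\begin{pmatrix}1&-q\\ -p&t\end{pmatrix}\\ \hline
\end{array}
\]
\caption{The matrices $R$ and $U$.}
\label{fig:R}
\end{figure}

\begin{theorem}\label{thm:ybe}
The Whittaker weights and the K-theoretic weights satisfy the Yang-Baxter
equation with the matrix $R$. That is, for every choice of the six boundary
spins, the following two systems have the same total weight, summed over the
spins of their three interior edges:
\[
\begin{tikzpicture}[scale=.65,baseline=(current bounding box.center)]
\draw (0,0) node[left]{$a'$} -- (2,2) -- (4.5,2) node[right]{$b$};
\draw (0,2) node[left]{$a$} -- (2,0) -- (4.5,0) node[right]{$b'$};
\draw (3.2,-1) node[below]{$\Sigma'$} -- (3.2,3) node[above]{$\Sigma$};
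\node[fill=white,inner sep=1pt] at (1,1) {$R$};
\node[fill=white,inner sep=1pt] at (3.2,2) {$\scriptstyle x_1,y$};
\node[fill=white,inner sep=1pt] at (3.2,0) {$\scriptstyle x_2,y$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=.65,baseline=(current bounding box.center)]
\draw (0,0) node[left]{$a'$} -- (2.5,0) -- (4.5,2) node[right]{$b$};
\draw (0,2) node[left]{$a$} -- (2.5,2) -- (4.5,0) node[right]{$b'$};
\draw (1.3,-1) node[below]{$\Sigma'$} -- (1.3,3) node[above]{$\Sigma$};
\node[fill=white,inner sep=1pt] at (3.5,1) {$R$};
\node[fill=white,inner sep=1pt] at (1.3,2) {$\scriptstyle x_2,y$};
\node[fill=white,inner sep=1pt] at (1.3,0) {$\scriptstyle x_1,y$};
\end{tikzpicture}
\]
\end{theorem}

To prove this we work over the field of rational functions in the parameters.
Consider the vector space with basis $\bra{\Sigma,k}$, where $\Sigma$ is a set
of colors and $k\in\mathbb Z$. \emph{Operators act on the right}, so in a
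product the leftmost factor is applied first. Define
\begin{equation}\label{eq:AB}
\begin{aligned}
\bra{\Sigma,k}A_c&=(-t)^{\Sigma_{>c}}\bra{\Sigma+c,k+1},&\quad
\bra{\Sigma,k}A_\oplus&=\frac{(-t)^{|\Sigma|}}{(t-1)y\,t^{k+1}}\bra{\Sigma,k+1},\\
\bra{\Sigma,k}B_c&=(-1)^{\Sigma_{>c}}\bra{\Sigma-c,k-1},&
\bra{\Sigma,k}B_\oplus&=(-t)^k\bra{\Sigma,k-1},
\end{aligned}
\end{equation}
where a term is zero if its set is undefined. The integer $k$ records particles
added minus particles removed, with $\oplus$ counted as a particle. Its purpose
is to let $\oplus$ be treated along with the colors.

\begin{lemma}[Exchange rules]\label{lem:exchange}
We have $A_c^2=B_c^2=0$ and $A_\oplus B_\oplus=-B_\oplus A_\oplus$. If $a<b$, then
\begin{equation}\label{eq:exchange}
A_bA_a=-pA_aA_b,\quad B_bB_a=-qB_aB_b,\quad
A_aB_b=-tB_bA_a,\quad A_bB_a=-B_aA_b.
\end{equation}
\end{lemma}

\begin{proof}
A color cannot be added twice or removed twice, so $A_c^2=B_c^2=0$. Let $P$ and
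$Q$ be two of the operators, not both indexed by the same color. Then $PQ$ and
$QP$ kill the same basis vectors, and on the others they make the same change to
$(\Sigma,k)$. Applying $P$ beforehand multiplies the coefficient of $Q$
in~\eqref{eq:AB} by a constant $\mu(P,Q)$, so
$PQ=\frac{\mu(P,Q)}{\mu(Q,P)}\,QP$. From~\eqref{eq:AB} we read off
\[
\begin{array}{l|cccc}
\mu(P,Q)&Q=A_c&Q=B_c&Q=A_\oplus&Q=B_\oplus\\ \hline
P=A_d,\ d<c&1&1&-1&-t\\
P=A_d,\ d>c&-t&-1&-1&-t\\
P=A_\oplus&1&1&t^{-1}&-t
\end{array}
\]
and $\mu(B_e,Q)=\mu(A_e,Q)^{-1}$. For the four products in~\eqref{eq:exchange}
the quotients are therefore $-t,-1,-t,-1$ if $b$ is a color, and $-1,-t,-t,-1$
if $b=\oplus$. For $A_\oplus B_\oplus$ the quotient is $-t/t=-1$.
\end{proof}

\begin{lemma}[The weights]\label{lem:L}
For $a,b\in I$ let
\begin{equation}\label{eq:L}
L_{ab}(x)=(x+y)\,A_aB_b+(x+ty)\,B_bA_a.
\end{equation}
This operator preserves $k$, and the coefficient of $\bra{\Sigma',0}$ in
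$\bra{\Sigma,0}L_{ab}(x)$ is the Whittaker weight of the vertex with left, top,
right and bottom spins $a,\Sigma,b,\Sigma'$.
\end{lemma}

\begin{proof}
Suppose that $a=b=c$ is a color. On $\bra{\Sigma,0}$ only $A_cB_c$ survives if
$c\notin\Sigma$, and only $B_cA_c$ survives if $c\in\Sigma$. The survivor acts
by $t^{\Sigma_{>c}}$, which gives Case~2. Otherwise Lemma~\ref{lem:exchange}
shows that
\[
L_{ab}(x)=\begin{cases}(1-t)x\,B_bA_a&\text{if $a<b$ (Cases 4, 5),}\\
(t-1)y\,B_bA_a&\text{if $a>b$ or $a=b=\oplus$ (Cases 1, 3, 6).}\end{cases}
\]
Applying this to $\bra{\Sigma,0}$ produces the bottom spin in
Figure~\ref{fig:weights}, or zero if that spin is undefined. The coefficients are
\[
\begin{array}{ll}
\text{Case 1:}&(-t)^{|\Sigma|},\\
\text{Case 3:}&(-1)^{\Sigma_{>c}}\,(-t)^{\Sigma_{<c}+\Sigma_{>c}},\\
\text{Case 4:}&(1-t)x\,(-t)^{\Sigma_{>c}},\\
\text{Case 5:}&(1-t)x\,(-1)^{\Sigma_{>d}}\,(-t)^{\Sigma_{(c,d)}+\Sigma_{>d}},\\
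\text{Case 6:}&(t-1)y\,(-1)^{\Sigma_{(c,d)}+\Sigma_{>d}}\,(-t)^{\Sigma_{>d}},
\end{array}
\]
in agreement with the figure.
\end{proof}

We now suppress the subscripts. A bracketed word with two unsubscripted $A$'s
stands for an array of operators whose row index $(a,a')\in I^2$ supplies their
subscripts, from left to right. In the same way, two unsubscripted $B$'s take
their subscripts from a column index $(b,b')$. Thus $[AB_eA]$ is the column
vector with entries $A_aB_eA_{a'}$, $[BB]$ is the row vector with entries
$B_bB_{b'}$, and $[BAAB]$ is the matrix with entries $B_bA_aA_{a'}B_{b'}$.
Multiplication by $U$ on the left affects only the subscripts of the $A$'s, and
on the right only those of the $B$'s.

\begin{lemma}[Quadratic and cubic relations]\label{lem:cubic}
For every $e\in I$,
\begin{align}
U[AA]&=(1+t)[AA],& U[AB_eA]&=-[AAB_e]-t[B_eAA],\label{eq:left}\\
[BB]U&=(1+t)[BB],& [BA_eB]U&=-[A_eBB]-t[BBA_e].\label{eq:right}
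\end{align}
\end{lemma}

\begin{proof}
We compare entries, using Lemma~\ref{lem:exchange}. At $(c,c)$ all terms vanish.
At $(\oplus,\oplus)$ the matrix $U$ is $1+t$, so the quadratic relations are
trivial. Each cubic relation then involves one $A$ and one $B$, which satisfy
$AB=\kappa BA$ with $\kappa\in\{-1,-t\}$. It reduces to $1+t=-\kappa-t/\kappa$
in~\eqref{eq:right}, and to $1+t=-\kappa-t/\kappa$ with $\kappa=-1$
in~\eqref{eq:left}. Both are true.

Now let $a<b$. On both sides of~\eqref{eq:left} the entry at $(b,a)$ is $-p$
times the entry at $(a,b)$, and on both sides of~\eqref{eq:right} it is $-q$
times that entry. So we need only consider $(a,b)$. The quadratic relations read
\[
A_aA_b-qA_bA_a=(1+t)A_aA_b,\qquad B_aB_b-pB_bB_a=(1+t)B_aB_b,
\]
and hold because $pq=t$. For the cubic relations, note that at least one of
$e>a$ and $e<b$ holds. In the first case exchange the middle factor with its
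neighbor indexed by $a$, and in the second with its neighbor indexed by $b$.
After putting $a$ before $b$ we obtain
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|rr}
&\text{if }e>a&\text{if }e<b\\ \hline
A_aB_eA_b&-tB_eA_aA_b&-A_aA_bB_e\\
-qA_bB_eA_a&-A_aA_bB_e&-tB_eA_aA_b\\ \hline
B_aA_eB_b&-A_eB_aB_b&-tB_aB_bA_e\\
-pB_bA_eB_a&-tB_aB_bA_e&-A_eB_aB_b
\end{array}
\]
In either case the first two rows add up to the cubic relation
in~\eqref{eq:left}, and the last two to that in~\eqref{eq:right}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ybe}]
Let $M$ be the matrix with entry $L_{ab}(x_1)L_{a'b'}(x_2)$ in row $(a,a')$ and
column $(b,b')$, and let $M'$ be the same matrix with $x_1$ and $x_2$ exchanged.
By Lemma~\ref{lem:L}, the theorem for the Whittaker weights follows from
$RM=M'R$: take the entry in row $(a,a')$ and column $(b,b')$, apply it to
$\bra{\Sigma,0}$, and extract the coefficient of $\bra{\Sigma',0}$.
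By~\eqref{eq:RU} we must therefore prove
\begin{equation}\label{eq:goal}
(x_1-tx_2)(M-M')=(x_1-x_2)(UM-M'U).
\end{equation}
Put $\alpha_i=x_i+y$, $\beta_i=x_i+ty$, $X=[ABBA]$ and $Y=[BAAB]$.
By~\eqref{eq:L},
\[
M=\alpha_1\alpha_2[ABAB]+\beta_1\beta_2[BABA]+\alpha_1\beta_2X+\beta_1\alpha_2Y,
\]
and $M'$ is the same expression with $X$ and $Y$ exchanged. Applying
Lemma~\ref{lem:cubic} to consecutive letters of these words gives
\begin{align*}
U[ABAB]&=-[AABB]-tY,& [ABAB]U&=-[AABB]-tX,\\
U[BABA]&=-Y-t[BBAA],& [BABA]U&=-X-t[BBAA],\\
UY&=(1+t)Y,& XU&=(1+t)X.
\end{align*}
Moreover $UX=YU$. To see this, compute $U[BABA]U$ from each of the two formulas
in the second line, and use $U[BBAA]=(1+t)[BBAA]=[BBAA]U$. It follows that
\begin{align*}
M-M'&=(\alpha_1\beta_2-\beta_1\alpha_2)(X-Y)\\
&=(t-1)y\,(x_1-x_2)(X-Y),\\
UM-M'U&=\bigl(t\alpha_1\alpha_2+\beta_1\beta_2-(1+t)\beta_1\alpha_2\bigr)(X-Y)\\
&=(t-1)y\,(x_1-tx_2)(X-Y).
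\end{align*}
This proves~\eqref{eq:goal}.

For the Whittaker weights the theorem is an identity between polynomials in
$t,x_1,x_2,y$, so it survives every specialization. Substituting
$(-x_1/y,-x_2/y,1)$ for $(x_1,x_2,y)$ turns the weights into the K-theoretic
ones and multiplies $R$ by the scalar $-1/y$, which cancels.
\end{proof}

\subsection{Relation with earlier constructions}\label{subsec:relation}

Several ingredients above have a history. Formula~\eqref{eq:RU} is the usual
expression of a trigonometric R-matrix through a Hecke algebra generator, as in
Jimbo~\cite{Jimbo}. For a color $c$, the operators $A_c$ and $B_c$ are
Jordan-Wigner fermions, up to powers of $t$. Realizations of quantum groups by
such operators go back to Hayashi~\cite{Hayashi}; see Tsuboi~\cite{Tsuboi} for
oscillator L-operators in the case of superalgebras.

Dalipi and Felder~\cite{DF} give a fermionic formula for the R-matrix of two
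exterior powers of the vector representation of
$U_q(\widehat{\mathfrak{gl}}_N)$. When one factor is the vector representation
their formula has two terms, and \eqref{eq:L} is an analogue of it. Their proof
uses Howe duality and the known eigenvalues of the R-matrix. Cramp\'e and
Poulain d'Andecy~\cite{CP} have a related formula in the fused Hecke algebra.
Howe duality also suggested Lemma~\ref{lem:cubic}. If $A$ and $B$ are pictured
as adjacent rungs in the ladders of Cautis, Kamnitzer and Morrison~\cite{CKM},
then the cubic relations play the part of the Serre relations. What we
contribute is the realization \eqref{eq:AB}, \eqref{eq:L} of the weights
of~\cite{BBHS}, including the uncolored spin, and the direct passage from the
exchange rules to the Yang-Baxter equation.

\section{Evaluating the Partition Functions}\label{sec:partition}

Take a grid with rows $1,\dots,n$ from top to bottom and columns $1,\dots,N$
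from right to left, and let $r\geqslant n$. The vertex in row $i$ and column $j$
receives the K-theoretic weights with parameters $x_i$ and $y_j$. A \emph{state}
assigns a spin to every edge so that each vertex appears in
Figure~\ref{fig:weights}. Its weight is the product of the weights of its
vertices.

\begin{definition}
Let $\lambda,\sigma,w$ be as in Definition~\ref{def:phi}. The \emph{partition
function} $Z^\lambda_{\sigma,w}$ is the sum of the weights of the states with
the following boundary spins:
\begin{itemize}
\item $\{\sigma w_0(i):\lambda_i=j\}$ at the top of column $j$;
\item $w(i)$ at the right end of row $i$;
\item $\oplus$ along the left side and $\varnothing$ along the bottom.
\end{itemize}
We also let $m(\lambda,\sigma)$ be the number of pairs $i<k$ with
$\lambda_i=\lambda_k$ and $\sigma w_0(i)>\sigma w_0(k)$.
\end{definition}

The next two propositions follow \cite[Propositions~4.4 and~4.5]{BBHS}. The
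second is Baxter's train argument~\cite{Baxter}, in the form used
in~\cite{BBBG}.

\begin{proposition}[Base Case]\label{prop:base}
For all $\lambda$ and $\sigma$,
\[
Z^\lambda_{\sigma,\sigma w_0}=(-t)^{m(\lambda,\sigma)}\,t^{\ell(\sigma)}
\prod_{i=1}^n\prod_{j<\lambda_i}\Bigl(1-\frac{x_i}{y_j}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $v=\sigma w_0$. At every vertex, the colors entering from the left and top
are those leaving to the right and bottom. In the first row, the vertices to the
left of column $\lambda_1$ are therefore uncolored and have weight $1$. The
color $v(1)$ enters this row only in column $\lambda_1$ and leaves at its right
end, so it occupies all the horizontal edges in between. Hence the vertex in
column $\lambda_1$ is in Case~3, those to its right are in Case~2 with
$v(1)\notin\Sigma$, and every other color goes straight down. The same reasoning
now applies to the second row, and so on. Thus there is exactly one state.

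In this state the weight of row $i$ is $\prod_{j<\lambda_i}(1-x_i/y_j)$,
multiplied by $t$ for each $k>i$ with $v(k)>v(i)$, and by $-t$ for each $k>i$
with $v(k)<v(i)$ and $\lambda_k=\lambda_i$. Altogether there are
$\ell(w_0)-\ell(v)=\ell(\sigma)$ pairs of the first kind and $m(\lambda,\sigma)$
of the second.
\end{proof}

\begin{proposition}[Recursion]\label{prop:recursion}
If $\ell(ws_i)<\ell(w)$, then
$Z^\lambda_{\sigma,ws_i}=\tau_iZ^\lambda_{\sigma,w}$.
\end{proposition}

\begin{proof}
Write $Z_w=Z^\lambda_{\sigma,w}$, $d=w(i)$ and $c=w(i+1)$, so that $c<d$. Attach
the R-matrix with parameters $x_i,x_{i+1}$ to the left of rows $i$ and $i+1$,
with spins $(\oplus,\oplus)$ on its left. By Figure~\ref{fig:R} this multiplies
$Z_w$ by $x_{i+1}-tx_i$. Since $R$ does not depend on the column parameter,
Theorem~\ref{thm:ybe} moves it through all $N$ columns, exchanging the
parameters of the two rows. It then has $(d,c)$ on its right, and hence $(d,c)$
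or $(c,d)$ on its left. So
\[
(x_{i+1}-tx_i)Z_w=(1-t)x_i\,(s_iZ_w)+(x_i-x_{i+1})\,(s_iZ_{ws_i}).
\]
Apply $s_i$, solve for $Z_{ws_i}$, and compare with~\eqref{eq:tau}.
\end{proof}

\begin{theorem}\label{thm:partition}
For all $\lambda$, $\sigma$ and $w$,
\[
Z^\lambda_{\sigma,w}=(-t)^{m(\lambda,\sigma)}\,\phi^\lambda_{\sigma,w}.
\]
In particular $Z^\lambda_{\sigma,w}=\phi^\lambda_{\sigma,w}$ if $\sigma$ is the
longest element of its coset $\sigma\Stab(w_0\lambda)$.
\end{theorem}

\begin{proof}
Remove the letters of a reduced word for $u\in S_n$ one at a time from the
right. Proposition~\ref{prop:recursion} gives
$Z^\lambda_{\sigma,\mathrm{id}}=\tau_uZ^\lambda_{\sigma,u}$. Taking $u=w$ and
$u=\sigma w_0$, we find that
$Z^\lambda_{\sigma,w}=\tau_w^{-1}\tau_{\sigma w_0}Z^\lambda_{\sigma,\sigma w_0}$,
and the formula follows from Proposition~\ref{prop:base}.

If $\sigma$ is longest in $\sigma\Stab(w_0\lambda)$, then $\sigma w_0$ is
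shortest in $\sigma w_0\Stab(\lambda)$. It is then increasing on each block of
equal parts of $\lambda$, so $m(\lambda,\sigma)=0$.
\end{proof}

\begin{remark}
The condition on $\sigma$ in the last sentence of Theorem~\ref{thm:partition} is
the standing convention of \cite[Section~4]{BBHS}, and is the hypothesis of
their Proposition~4.4. The statement of their Theorem~4.6 has $\Stab(\lambda)$
in place of $\Stab(w_0\lambda)$, which we read as a misprint. The distinction
disappears when $\lambda$ has distinct parts, and the first formula in
Theorem~\ref{thm:partition} covers every $\sigma$.
\end{remark}

\end{document}
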